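\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Tadpole Nahm sum as a theta coefficient]{Tadpole Nahm sum as a theta coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Tadpole Nahm sum, Wronskian, theta function, $q$-binomial theorem, modularity.}

\subjclass[2020]{11P84, 11F27, 33D15.}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Wronskian formula of Chern, Tran, and Wakhare for the principal and twisted tadpole Nahm sums. Up to a simple factor, each sum is shown to be one coefficient of a product of theta functions in a single variable, and Cramer's rule converts this coefficient into the Wronskian. The only $q$-series identities assumed are the $q$-binomial theorem and Jacobi's triple product.
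\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ for $0\le n\le\infty$. A positive definite symmetric $r\times r$ matrix $\mathbf{A}$, a vector $\mathbf{B}$ and a scalar $\mathbf{C}$, all rational, determine the \emph{Nahm sum}
\begin{align*}
\sum_{\bfn\in\Z_{\ge0}^r}\frac{q^{\frac12\bfn\mathbf{A}\bfn^{\mathsf T}+\mathbf{B}\bfn^{\mathsf T}+\mathbf{C}}}{(q)_{n_1}\cdots(q)_{n_r}}.
\end{align*}
The two Rogers--Ramanujan series, suitably normalized, are modular sums of this form. \emph{Nahm's problem} asks for all the modular ones; see Zagier~\cite{Zag}.

This note concerns the Cartan matrix of the \emph{tadpole diagram} $T_r$, whose quadratic form is $n_1^2+(n_1-n_2)^2+\cdots+(n_{r-1}-n_r)^2$. The corresponding \emph{tadpole Nahm sum} is
\begin{align}\label{eq:def}
\cT_r(x_1,\ldots,x_r;q):=\sum_{n_1,\ldots,n_r\ge0}\ \prod_{i=1}^r\frac{q^{\frac12(n_{i-1}-n_i)^2}x_i^{n_i}}{(q)_{n_i}},\qquad n_0:=0.
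\end{align}
Calinescu, Milas, and Penn~\cite{CMP} obtained it as the character of a principal subspace for $A_{2r}^{(2)}$. They conjectured that the \emph{principal} sum $\cT_r(1,\ldots,1;q)$ is modular up to a power of $q$, and proved this for $r=2$. Rank three was settled by Milas and Wang~\cite{MW}, and ranks four and five by Shi and Wang~\cite{SW}. Milas and Wang~\cite[Conjecture~4.5]{MW} also proposed a Wronskian formula in every rank. Chern, Tran, and Wakhare~\cite{CTW} proved it, together with a twisted companion.

To state their result, put $D:=q\frac{\mathrm d}{\mathrm dq}$ and let
\begin{align*}
\cW_D(g_1,\ldots,g_\ell):=\det\big(D^{i-1}g_j\big)_{1\le i,j\le\ell}
\end{align*}
be the \emph{Wronskian}, equal to $1$ if $\ell=0$. Dividing it by the coefficient of its lowest power of $q$ gives the \emph{normalized Wronskian} $\widetilde{\cW}_D$. The \emph{generalized theta series} are
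\begin{align*}
\Theta_{s,m}^{k,\epsilon}(q):=\sum_{v\in s+m\Z}\epsilon^{\frac{v-s}{m}}v^kq^{\frac{v^2}{2m}}.
\end{align*}

\begin{theorem}[Chern--Tran--Wakhare]\label{th:main}
Let $r\ge1$ and $\delta\in\{0,\frac12\}$. Then
\begin{multline}\label{eq:main}
\cT_r(1,\ldots,1,q^\delta;q)\\
=q^{-\frac{1}{8(r+2)}\binom{r+1-2\delta}{3}}\frac{(-q^{\frac12+\delta})_\infty^r}{(q)_\infty^{\binom r2}}\,
\widetilde{\cW}_D\big(\Theta_{\frac{r+1}2-\delta-i,\,r+2}^{r-2\lfloor\frac r2\rfloor,\,(-1)^{r+1}}\big)_{1\le i\le\lfloor\frac r2\rfloor}.
\end{multline}
In particular, the left side becomes modular after multiplication by a rational power of $q$.
\end{theorem}

The proof in \cite{CTW} reduces \eqref{eq:main} to four Macdonald-type identities of Bartlett and Warnaar~\cite[Theorem~3.7 and Section~6]{BW}. These rest on the $C_n$ Bailey lemma of Milne and Lilly, a $C_n$ Andrews transformation, a delicate multivariable limit, and a hypergeometric formula for modified Hall--Littlewood polynomials. The later papers \cite{Mil26,SW2} refer to this proof, and we know of no other.

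Our proof needs none of this machinery, and it treats both parities of $r$ together. The sum \eqref{eq:def} arises by applying one linear operator $r$ times, and this operator has an eigenfunction whose eigenvalue is essentially Jacobi's odd theta function $\vartheta(z)$. It follows that the Nahm sum is essentially a coefficient of $\vartheta(z)^r\omega(z)$, where $\omega$ is a theta function independent of $r$. The product has a zero of order $r$ at $z=1$. This gives a linear system for its coefficients, and the matrix of the system is a Wronskian matrix.

Several ingredients have a history. The eigenfunction is the generating function of the continuous big $q$-Hermite polynomials (see \cite{CSS}), and Lemma~\ref{le:start} is in substance a special case of the Askey--Wilson integral~\cite{AW}, proved by the familiar $q$-difference method. We claim no novelty for Lemmas~\ref{le:eigen} and~\ref{le:start} as identities. The use of $q$-Hermite polynomials and theta functions to obtain Rogers--Ramanujan type identities goes back to Rogers; see \cite{GIS,CF}. Other constant terms were used for $\cT_3$ in \cite{MW}, and were proposed for Nahm sums related to type $A$ in \cite{NO}. The comparison of theta coefficients with Taylor coefficients in Lemma~\ref{le:wronskian} is a standard device for Jacobi forms~\cite{EZ,DP}. Equation~\eqref{eq:abel} amounts to a specialized Macdonald identity~\cite{Mac}, and we derive it in the manner of Milas~\cite{Mil04}, who proved such identities by Abel's formula for Wronskians. What we believe to be new is the coefficient formula of Lemma~\ref{le:coefficient} and the resulting proof of Theorem~\ref{th:main}.

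\section{Proof of the main result}

We use the $q$-binomial theorem with its limiting case due to Euler, and Jacobi's triple product \cite[(II.3), (II.2), (II.28)]{GR}:
\begin{gather}
\sum_{j\ge0}\frac{(a)_jy^j}{(q)_j}=\frac{(ay)_\infty}{(y)_\infty},\qquad
\sum_{j\ge0}\frac{(-1)^jq^{\binom j2}y^j}{(q)_j}=(y)_\infty,\label{eq:qbin}\\
\sum_{j\in\Z}(-1)^jq^{\binom j2}y^j=(q)_\infty(y)_\infty(q/y)_\infty.\label{eq:jtp}
\end{gather}
Fix $r$ and $\delta$, and abbreviate $\cT:=\cT_r(1,\ldots,1,q^\delta;q)$ and $\sigma:=\frac12-\delta$. The coefficient of $z^v$ in $f$ is denoted by $[z^v]f$. We write $F\doteq G$ if $F=Cq^eG$ for a nonzero constant $C$ and some $e\in\Q$.

Let $x$ be a variable and put $t:=-q^{\frac12}x$. Define a linear operator $\cK$ on series in $x$ by
\begin{align*}
\cK t^b:=\sum_{a\ge0}\frac{q^{\frac12(a-b)^2}}{(q)_a}\,t^a\qquad(b\ge0).
\end{align*}
Euler's sum gives
\begin{align}\label{eq:K}
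\cK x^b=(-1)^bq^{\binom b2}(q^{1-b}x)_\infty=(qx)_\infty\,x^b(1/x)_b.
\end{align}
Every monomial of $x^b(1/x)_b=\prod_{j=0}^{b-1}(x-q^j)$ has total degree at least $b-1$ in $q$ and $x$. Hence $\cK$ acts termwise on the ring of formal series $\Q[z^{\pm1/2}][[q^{1/16},x]]$. It commutes with $[z^v]$ and with multiplication by series free of $x$. Applying it $r$ times to $1/(q^\delta t)_\infty=\sum_{n\ge0}q^{\delta n}t^n/(q)_n$ and setting $t=0$ reproduces \eqref{eq:def}:
\begin{align}\label{eq:iterate}
\cT=\bigg(\cK^r\frac{1}{(-q^{\frac12+\delta}x)_\infty}\bigg)\bigg|_{x=0}.
\end{align}

\begin{lemma}\label{le:eigen}
The series
\begin{align*}
\Psi(x,z):=\frac{(qx)_\infty}{(qxz)_\infty(x/z)_\infty}
\end{align*}
satisfies $\cK\Psi=(qz)_\infty(1/z)_\infty\Psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:qbin},
\begin{align*}
\Psi=\sum_{i,j\ge0}\frac{(1/z)_i(qxz)^i}{(q)_i}\cdot\frac{(x/z)^j}{(q)_j}.
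\end{align*}
Apply \eqref{eq:K} with $(1/x)_{i+j}=(1/x)_i(q^i/x)_j$. Summing over $j$ and then over $i$ by \eqref{eq:qbin}, we get
\begin{align*}
\frac{\cK\Psi}{(qx)_\infty}
&=\sum_{i\ge0}\frac{(1/z)_i(1/x)_i(qxz)^i}{(q)_i}\sum_{j\ge0}\frac{(q^i/x)_j(x/z)^j}{(q)_j}\\
&=\frac{(1/z)_\infty}{(x/z)_\infty}\sum_{i\ge0}\frac{(1/x)_i(qxz)^i}{(q)_i}
=\frac{(1/z)_\infty(qz)_\infty}{(x/z)_\infty(qxz)_\infty}.\qedhere
\end{align*}
\end{proof}

Next we express the initial series in \eqref{eq:iterate} through $\Psi$. Introduce the theta functions
\begin{align}
\vartheta(z)&:=\sum_{j\in\Z}(-1)^jq^{\frac12(j+\frac12)^2}z^{j+\frac12}
=q^{\frac18}z^{\frac12}(q)_\infty(qz)_\infty(1/z)_\infty,\label{eq:theta}\\
\omega(z)&:=\sum_{j\in\Z}(-1)^jq^{\frac14(2j+\sigma)^2}\big(z^{2j+\sigma}+z^{-2j-\sigma}\big),\notag
\end{align}
where the product comes from \eqref{eq:jtp}. Reflecting or shifting the summation index shows that
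\begin{align}\label{eq:symmetry}
\begin{aligned}
\vartheta(1/z)&=-\vartheta(z),&\qquad\vartheta(qz)&=-q^{-\frac12}z^{-1}\vartheta(z),\\
\omega(1/z)&=\omega(z),&\omega(qz)&=-q^{-1}z^{-2}\omega(z).
\end{aligned}
\end{align}
Let $\gamma:=[z^\sigma]\omega(z)$. This is $2$ if $\sigma=0$ and $q^{1/16}$ if $\sigma=\frac12$.

\begin{lemma}\label{le:start}
We have
\begin{align*}
[z^\sigma]\,\omega(z)\Psi(x,z)=\frac{\gamma}{(-q^{\frac12+\delta}x)_\infty}.
\end{align*}
\end{lemma}

\begin{proof}
Write
\begin{align*}
H(x,z):=\frac{\omega(z)}{(qxz)_\infty(x/z)_\infty}=\sum_{v\in\sigma+\Z}H_v(x)z^v.
\end{align*}
The coefficient of each power of $x$ is $\omega(z)$ times a Laurent polynomial in $z$, so we may substitute $1/z$ or $1/(qz)$ for $z$. By \eqref{eq:symmetry}, we have $H(x,1/(qz))=-q^{-1}z^{-2}H(x,z)$, and $(1-x/z)H(x,z)$ is invariant under $z\mapsto1/z$. On coefficients these two facts read
\begin{align*}
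H_{2-v}=-q^{1-v}H_v,\qquad H_{-v}-xH_{1-v}=H_v-xH_{v+1}.
\end{align*}
Taking $v=\sigma$ and $v=1-\sigma$ in the first relation, and $v=1-\sigma$ in the second, gives
\begin{align*}
H_1&=0,&H_{-1}&=(1+q)xH_0&&\text{if }\sigma=0,\\
H_{\frac32}&=-q^{\frac12}H_{\frac12},&H_{-\frac12}&=(1+x+q^{\frac12}x)H_{\frac12}&&\text{if }\sigma=\tfrac12.
\end{align*}
Since $H(qx,z)=(1-qxz)(1-x/z)H(x,z)$, we obtain in both cases
\begin{align*}
H_\sigma(qx)&=(1+qx^2)H_\sigma(x)-qxH_{\sigma-1}(x)-xH_{\sigma+1}(x)\\
&=(1-qx)(1+q^{\frac12+\delta}x)H_\sigma(x).
\end{align*}
Thus the power series $(qx)_\infty(-q^{\frac12+\delta}x)_\infty H_\sigma(x)$ is invariant under $x\mapsto qx$. It therefore equals its value at $x=0$, which is $\gamma$.
\end{proof}

\begin{lemma}\label{le:coefficient}
We have
\begin{align}\label{eq:coefficient}
[z^{\frac r2+\sigma}]\,\vartheta(z)^r\omega(z)=\gamma\,q^{\frac r8}(q)_\infty^r\,\cT.
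\end{align}
\end{lemma}

\begin{proof}
Apply $\cK^r$ to the identity of Lemma~\ref{le:start} and set $x=0$. As $\Psi(0,z)=1$, Lemma~\ref{le:eigen} and \eqref{eq:iterate} give $[z^\sigma]\,\omega(z)(qz)_\infty^r(1/z)_\infty^r=\gamma\cT$. Now use \eqref{eq:theta}.
\end{proof}

We now compute the same coefficient in a second way. Put
\begin{align*}
m:=r+2,\qquad\ell:=\lfloor\tfrac r2\rfloor,\qquad k:=r-2\ell,\qquad\epsilon:=(-1)^{r+1},
\end{align*}
and, for $0\le i\le\ell$,
\begin{align*}
s_i:=\tfrac r2+\sigma-i,\qquad\Theta_i:=\Theta_{s_i,m}^{k,\epsilon}.
\end{align*}
The $s_i$ are exactly the elements of $s_0+\Z$ in $[0,\frac m2)$ if $r$ is even, and in $(0,\frac m2)$ if $r$ is odd. The Wronskian in \eqref{eq:main} is the normalization of $W:=\cW_D(\Theta_1,\ldots,\Theta_\ell)$. The leading terms $s_i^kq^{s_i^2/(2m)}$ of the $\Theta_i$ are nonzero (here $0^0=1$) and have distinct exponents. By Vandermonde's determinant, $W$ is nonzero and its lowest exponent is
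\begin{align}\label{eq:order}
\sum_{i=1}^\ell\frac{s_i^2}{2m}=\frac1{8(r+2)}\binom{r+1-2\delta}{3}.
\end{align}
Indeed, the sum telescopes because $(2s_i)^2=\binom{2s_{i-1}}3-\binom{2s_i}3$, and $2s_\ell\in\{0,1,2\}$.

\begin{lemma}\label{le:wronskian}
We have
\begin{align*}
[z^{\frac r2+\sigma}]\,\vartheta(z)^r\omega(z)\doteq(q)_\infty^{r-\binom r2}(-q^{\frac12+\delta})_\infty^r\,W.
\end{align*}
\end{lemma}

\begin{proof}
Define $q$-series $c(v)$ and $A_j$ by
\begin{gather*}
f(z):=\vartheta(z)^r\omega(z)=\sum_{v\in s_0+\Z}c(v)q^{\frac{v^2}{2m}}z^v,\\
A_j:=\frac1{(2m)^j}\,\frac{\mathrm d^{k+2j}}{\mathrm du^{k+2j}}f(e^u)\bigg|_{u=0}
=\sum_{v\in s_0+\Z}c(v)\,v^k\Big(\frac{v^2}{2m}\Big)^jq^{\frac{v^2}{2m}}.
\end{gather*}
By \eqref{eq:symmetry}, $c(v+m)=\epsilon c(v)$ and $c(-v)=-\epsilon c(v)$. So $c$ vanishes on the class of $\frac m2$ modulo $m$, and for odd $r$ on the class of $0$, whenever these classes occur. Only the classes of $\pm s_0,\ldots,\pm s_\ell$ remain. The summand of $A_j$ is even in $v$, and hence
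\begin{align}\label{eq:system}
A_j=\sum_{i=0}^\ell c_i\,D^j\Theta_i\qquad(j\ge0),
\end{align}
where $c_i:=2c(s_i)$ if $s_i>0$, and $c_i:=c(0)$ if $s_i=0$. Note that $[z^{\frac r2+\sigma}]f\doteq c_0$.

To evaluate the first few $A_j$, let $\eta:=q^{\frac1{24}}(q)_\infty$ and $\beta:=\omega(1)$. By \eqref{eq:jtp} in base $q^2$,
\begin{align}\label{eq:beta}
\beta\doteq(q^2;q^2)_\infty(q^{1+\sigma};q^2)_\infty(q^{1-\sigma};q^2)_\infty=\frac{(q)_\infty}{(-q^{\frac12+\delta})_\infty}.
\end{align}
As functions of $u$, $\omega(e^u)$ is even and $\vartheta(e^u)$ is odd, and the latter has derivative $\eta^3$ at $0$ by \eqref{eq:theta}. Termwise differentiation gives the heat equations $\partial_u^2\vartheta=2D\vartheta$ and $\partial_u^2\omega=4D\omega$. Therefore
\begin{align*}
\vartheta(e^u)=\eta^3u\Big(1+\frac{D\eta}{\eta}u^2+O(u^4)\Big),\qquad
\omega(e^u)=\beta\Big(1+2\frac{D\beta}{\beta}u^2+O(u^4)\Big).
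\end{align*}
Since $k+2\ell=r$, it follows that $A_j=0$ for $j<\ell$, and that
\begin{align}\label{eq:A}
A_\ell=\frac{r!\,\eta^{3r}\beta}{(2m)^\ell},\qquad
\frac{A_{\ell+1}}{A_\ell}=\frac{(r+2)(r+1)}{2m}\Big(r\frac{D\eta}{\eta}+2\frac{D\beta}{\beta}\Big).
\end{align}

Now let $V:=\cW_D(\Theta_0,\Theta_1,\ldots,\Theta_\ell)$. Its derivative $DV$ is the same determinant with $D^{\ell+1}$ in place of $D^\ell$ in the last row. In both determinants, multiply the column of $\Theta_0$ by $c_0$ and add to it $c_i$ times the column of $\Theta_i$ for each $i\ge1$. By \eqref{eq:system}, only the last entry of this column survives, so
\begin{align}\label{eq:cramer}
c_0V=(-1)^\ell A_\ell W,\qquad c_0\,DV=(-1)^\ell A_{\ell+1}W.
\end{align}
As $A_\ell W\ne0$, we may divide the second equation by the first. By \eqref{eq:A},
\begin{align}\label{eq:abel}
\frac{DV}{V}=\binom{r+1}2\frac{D\eta}{\eta}+(r+1)\frac{D\beta}{\beta},
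\qquad\text{whence}\qquad V\doteq\eta^{\binom{r+1}2}\beta^{r+1}.
\end{align}
The first equation in \eqref{eq:cramer} now gives $c_0\doteq\eta^{3r-\binom{r+1}2}\beta^{-r}W$. Inserting \eqref{eq:beta} completes the proof, since $2r-\binom{r+1}2=r-\binom r2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{le:coefficient} and~\ref{le:wronskian} give
\begin{align}\label{eq:final}
\cT\doteq(-q^{\frac12+\delta})_\infty^r\,\eta^{-\binom r2}\,W.
\end{align}
So the two sides of \eqref{eq:main} agree up to a factor $Cq^e$. Both have leading term $1$, the left side by \eqref{eq:def} and the right side by \eqref{eq:order}. This proves \eqref{eq:main}.

Modularity follows in the usual way (compare \cite[Section~4.2]{MW}). Let $q=e^{2\pi\mathrm i\tau}$. It is classical that $\eta$ and the unary theta series $\Theta_i$ are modular forms on a congruence subgroup, of weights $\frac12$ and $k+\frac12$ respectively \cite[Section~2]{Shi}. Thus the functions $g_i:=\Theta_i/\eta^{2k+1}$ have weight $0$, and by the chain rule their Wronskian has weight $\ell(\ell-1)$. Hence
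\begin{align*}
\eta^{-\binom r2}W=\eta^{-2\ell(\ell-1)}\,\cW_D(g_1,\ldots,g_\ell)
\end{align*}
is modular of weight $0$. So are the eta quotients $\eta(2\tau)/\eta(\tau)\doteq(-q)_\infty$ and $\eta(\tau)^2/(\eta(\tau/2)\eta(2\tau))\doteq(-q^{\frac12})_\infty$. The claim now follows from \eqref{eq:final}.
\end{proof}

\begin{remark}
For $\bfd\in\Z^r$, write $|\bfd|:=\sum_id_i$ and $\lVert\bfd\rVert^2:=\sum_id_i^2$. Expanding the theta functions in \eqref{eq:coefficient} gives
\begin{align*}
\cT_r(1,\ldots,1,1;q)&=\frac1{(q)_\infty^r}\sum_{\bfd\in\Z^r}(-q^{\frac12})^{\frac12|\bfd|(|\bfd|+1)}q^{\frac12\lVert\bfd\rVert^2},\\
\cT_r(1,\ldots,1,q^{\frac12};q)&=\frac1{(q)_\infty^r}\sum_{j\in\Z}(-1)^jq^{j^2+j}\sum_{\substack{\bfd\in\Z^r\\|\bfd|=2j}}q^{\frac12\lVert\bfd\rVert^2}.
\end{align*}
Up to a power of $q$, the sums on the right are positive definite theta series of rank $r$ with periodic signs, so the modularity is already visible from Lemma~\ref{le:coefficient}. For $r=3$ the two formulas give $1+3q^{\frac12}+6q+9q^{\frac32}+15q^2+\cdots$ and $1+6q+15q^2+\cdots$, in agreement with the expansions in \cite[Section~1]{MW}.
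\end{remark}

\section{Remarks on AI use}

The argument and the text of this note were produced by an AI model. No step of the proof relies on machine computation.

\end{document}
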